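\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Area}{Area}

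\title{Smith embeddings and the invariance principle for planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bertacco, Gwynne and Sheffield showed that a given embedding of a weighted planar map is close to an affine image of its Smith embedding when the random walks on the map and on its dual both approximate Brownian motion, uniformly in the starting point. We prove that convergence of the primal walk from one starting point is enough, and that it implies the invariance principle for the dual walk. The conclusion holds for every non-degenerate choice of the two poles, adjacent poles included, with a stretch factor that does not depend on the poles. Conversely, convergence of the Smith embeddings for two pairs of poles implies the invariance principle if the four poles do not lie on a circle, and this condition cannot be removed. As an application, the Smith embeddings of tree-weighted planar maps with a boundary converge to the $\sqrt2$-Liouville quantum gravity disk.
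\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
A planar electrical network with two marked vertices determines a tiling of a cylinder by rectangles \cite{BSST40,BS96}. This tiling, the \emph{Smith embedding}, is a discrete substitute for a conformal map. It is one of the embeddings under which random planar maps are expected to converge to Liouville quantum gravity (LQG); see \cite{DS11,ABL16}.

A general criterion for its convergence was given by Bertacco, Gwynne and Sheffield \cite[Theorem~1.4]{BGS25}. Their maps are drawn in an infinite cylinder, with the marked vertices at the two ends. They assume that the random walk converges to Brownian motion modulo time change, locally uniformly in the starting point (their hypothesis (H2)), and that the walk on the dual map does the same (hypothesis (H3)). They conclude that, on compact sets, the drawing is close to an affine image of the Smith embedding. They also ask whether (H2) and (H3) are equivalent \cite[Remark~1.3]{BGS25}.

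Other results in this direction use additional structure.
\begin{itemize}
\item Rectangle tilings converge to conformal maps for the square lattice \cite{GP19} and for orthodiagonal maps \cite{BP24}.
\item Basok, Chelkak, Laslier and Russkikh \cite{BCLR25} prove convergence of discrete harmonic functions and of their conjugates on Tutte embeddings whose Maxwell--Cremona potentials have a uniformly convex limit. They characterize uniform convexity in terms of the walk together with bounds on its invariant measure.
\item For FK--Ising maps, the preprint \cite{OAI26} identifies the limits of the primal and dual electrical energies by arguments specific to that model.
\item Holden \cite{Hol26} proves an invariance principle for tree-weighted maps and their convergence to LQG under the Tutte embedding, and lists the Smith embedding among the remaining problems. Circle packing and Riemann uniformization are treated in \cite{HY26}.
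\end{itemize}
The purpose of this paper is to replace the criterion of \cite{BGS25} by a necessary and sufficient condition, which involves only one walk.

\subsection{Main result}
Let $\Sp=\C\cup\{\infty\}$ be the Riemann sphere. A \emph{network} $\GG$ is a finite connected graph embedded in $\Sp$, with loops and multiple edges allowed, and with a conductance $c_e>0$ on each edge. Its \emph{mesh} is the largest spherical diameter of a face. The dual network $\widehat\GG$ has one vertex in each face. Its edge $\hat e$ has conductance $1/c_e$, crosses $e$ at one point $z_e$, and meets no other edge of $\GG$. Any such drawing of the dual is allowed. We regard the random walk as a curve which runs along the embedded edges.\footnote{The walk is used in this way in the proof of \cite[Lemma~4.2]{BGS25}. When the edges are small, the choice of interpolation is irrelevant.} Throughout, $\{\GG^n\}$ is a sequence of networks.

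\subsubsection{Smith embedding}
Fix distinct vertices $a,b$, the \emph{poles}. Let $\fh$ be the function on vertices which is harmonic off the poles and has $\fh(a)=0$, $\fh(b)=1$. Let $\eta$ be the effective conductance between the poles. The harmonic conjugate $\fw$ of $\fh$ is a function on faces with values in $\R/\eta\Z$. The \emph{tile} $R_e\subset(\R/\eta\Z)\times[0,1]$ of an edge $e$ is the rectangle of width $c_e|\fh(e^+)-\fh(e^-)|$ with horizontal sides at heights $\fh(e^\pm)$ and vertical sides at positions $\fw(\hat e^\pm)$. We call $e$ \emph{live} if $\fh(e^+)\ne\fh(e^-)$. Otherwise its tile is a point.

We extend the cylinder to $(\R/\eta\Z)\times\R$, compactify it by its two ends, and regard $R_a=\{t\le0\}$ and $R_b=\{t\ge1\}$ as the tiles of the poles. For $\lambda>0$, the map
\[
 E_\lambda(s,t)=\exp\bigl(2\pi(\lambda t+is)/\eta\bigr)
\]
stretches the tiling vertically by $\lambda$ and wraps it conformally onto $\Sp$.

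\begin{definition}\label{def:smith}
The Smith embeddings of $\GG^n$ with poles $(a_n,b_n)$ \emph{converge with stretch $\lambda_n$} if there are M\"obius transformations $M_n$ such that
\[
 \sup_{e}\ \sup_{q\in R_e,\ z\in e}\dist\bigl(M_n\circ E_{\lambda_n}(q),z\bigr)\longrightarrow0,
\]
where $e$ ranges over the edges and the two poles, and $\dist$ is the spherical distance. The sequence of poles is \emph{non-degenerate} if the diameter of the union of the live edges is bounded away from zero.
\end{definition}

If the live edges shrink to a point, then most of the network has one and the same point as its tile, so non-degeneracy is necessary for convergence. It is automatic when the poles have distinct limits. It is also automatic for $3$-connected networks with vanishing mesh (Remark~\ref{rem:3conn}).

\subsubsection{Assumptions and statement of the main result}
Let $W$ be Brownian motion on $\Sp$, and let $\tau_U$ denote the exit time from $U$. We say that a walk is \emph{$(\eps,U)$-close} to $W$ if the two can be coupled so that, with probability at least $1-\eps$, the curve $W|_{[0,\eps^{-1}\wedge\tau_U]}$ is within $\eps$ of an initial segment of the walk, in the uniform distance modulo increasing reparameterization. For a domain $D\subseteq\Sp$ we consider two forms of the invariance principle.
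\begin{itemize}
\item \textbf{Weak invariance principle in $D$.} There are distributions $\nu_n$ on the vertices of $\GG^n$ and a distribution $\nu$ on $D$ such that, for each $\eps>0$, each open $U\Subset D$ and all large $n$, the walk started from $\nu_n$ is $(\eps,U)$-close to $W$ started from $\nu$.
\item \textbf{Uniform invariance principle in $D$.} The mesh tends to zero locally in $D$. Moreover, for each $\eps>0$, each open $U\Subset D$, all large $n$ and all vertices $x\in U$, the walk started from $x$ is $(\eps,U)$-close to $W$ started from $x$.
\end{itemize}
In the weak form, $\nu_n$ may be a point mass, and nothing is assumed about the mesh.

\begin{theorem}[Main theorem]\label{thm:main}
For a sequence of networks $\{\GG^n\}$, the following are equivalent.
\begin{enumerate}[(a)]
\item The weak invariance principle holds in $\Sp$.
\item The uniform invariance principle holds in $\Sp$.
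\item The dual networks satisfy the weak, or equivalently the uniform, invariance principle in $\Sp$.
\item The mesh tends to zero, and there are numbers $\sigma_n>0$ such that the Smith embeddings converge with stretch $\sigma_n$ for every non-degenerate sequence of poles.
\item There are two sequences of poles $(a_n^j,b_n^j)\to(a^j,b^j)$, $j=1,2$, such that $a^1,b^1,a^2,b^2$ do not lie on a common circle and each of the two sequences of Smith embeddings converges with some stretch.
\end{enumerate}
\end{theorem}

To compare with \cite{BGS25}, identify their cylinder with $\C\setminus\{0\}$ through the coordinates $(\arg z,\log|z|)$. Brownian motion avoids points, so (H2) for a single starting point implies (a). Hence it implies both (H2) and (H3) in full, which answers their question. Suppose next that $a_n\to0$ and $b_n\to\infty$. Then $M_n(0)\to0$ and $M_n(\infty)\to\infty$ in Definition~\ref{def:smith}. After composing with M\"obius transformations which tend to the identity, we may therefore assume that
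\begin{equation}\label{eq:normal}
 M_n(z)=\alpha_nz\qquad\text{for some }\alpha_n\in\C\setminus\{0\}.
\end{equation}
Thus (d) contains the conclusion of \cite[Theorem~1.4]{BGS25}, and it identifies their vertical scaling constant as $2\pi\sigma_n/\eta_n$. It also covers poles which merge in the limit. An example is the pair of endpoints of a root edge, which is the setting of the squared rectangles of \cite{BSST40,ABL16}.

The condition on the poles in (e) is sharp. In particular, one pair of poles does not suffice.

\begin{proposition}\label{prop:sharp}
Let $a^1\ne b^1$ and $a^2\ne b^2$ be points on a common circle. There are networks with mesh tending to zero, and poles $(a_n^j,b_n^j)\to(a^j,b^j)$, such that both sequences of Smith embeddings converge but the weak invariance principle in $\Sp$ fails.
\end{proposition}

The main step towards Theorem~\ref{thm:main} is a local statement, which also explains the meaning of $\sigma_n$.

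\begin{theorem}\label{thm:local}
Let $D\subseteq\Sp$ be a domain. The weak and uniform invariance principles in $D$, for $\GG^n$ and for $\widehat\GG^n$, are four equivalent statements. If they hold, there are numbers $\sigma_n>0$ such that the following is true whenever discrete harmonic functions $h_n$ converge locally uniformly to a harmonic function $h$ on an open set $U\subseteq D$.
\begin{enumerate}[(i)]
\item The measures $\sigma_n^{-1}\sum_ec_e\,(h_n(e^+)-h_n(e^-))^2\,\delta_{z_e}$ converge vaguely on $U$ to $|\nabla h|^2\,dA$.
\item If $U$ is simply connected, then the discrete harmonic conjugates $\tilde h_n$, with suitable additive constants, satisfy $\sigma_n^{-1}\tilde h_n\to\tilde h$ locally uniformly, where $\tilde h$ is a harmonic conjugate of $h$.
\end{enumerate}
For the dual networks, the same holds with $1/\sigma_n$ in place of $\sigma_n$.
\end{theorem}

By (i), the \emph{conductivity} $\sigma_n$ is unique up to a factor $1+o(1)$. It is the stretch in Theorem~\ref{thm:main}(d). The last assertion is a form of the duality of Keller and Dykhne \cite{Kel64,Dyk71}.

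These statements are deterministic. They apply to random maps along subsequences on which the conditional law of the walk converges almost surely. They give no rate of convergence, and they do not establish the invariance principle for any new model. In particular, we do not prove the convergence of uniform planar maps to LQG under the Smith embedding.

\subsection{Application to tree-weighted planar maps}\label{sec:intro-tree}
We follow the conventions of \cite[Section~1.1]{Hol26}. Let $\MM_n$ be a rooted planar map with a simple boundary of length $\lceil\sqrt n\rceil$, sampled together with a wired spanning tree with weight $16^{-\#\text{edges}}$. Let $v_n$ be a uniform interior vertex. Any two distinct adjacent vertices are joined by conductance one, regardless of the number of edges between them. The Tutte embedding $\phi_n$ places the boundary vertices in cyclic order on the unit circle, with gaps proportional to the harmonic measure from $v_n$, and is harmonic at interior vertices. We use the following result \cite[Theorem~1.1]{Hol26}.
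\begin{enumerate}[(W1)]
\item For a constant $c>0$, the measures which give mass $c/n$ to $\phi_n(x)$ for each vertex $x$, and mass $n^{-1/2}$ to $\phi_n(x)$ for each boundary vertex $x$, converge jointly in law to the area measure $\mu$ and the boundary measure $\mu^\partial$ of the unit boundary length $\sqrt2$-LQG disk, embedded in the unit disk $\D$.
\item Embed the walk from $x$ by $\phi_n$, interpolate it linearly, and stop it at the boundary. The Prokhorov distance between its conditional law and the law of Brownian motion from $\phi_n(x)$ stopped on exiting $\D$, both modulo time change, tends to zero in probability, uniformly in $x$.
\end{enumerate}
Form a planar map from $\MM_n$ by keeping one edge from each class of parallel edges, identifying all boundary vertices, and deleting loops. Consider its Smith embedding with unit conductances and with poles $v_n$ and the boundary. Let $(s_n(x),\fh_n(x))$ be the midpoint of the horizontal segment which represents the vertex $x$.

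\begin{theorem}\label{thm:tree}
There are random $\lambda_n>0$ and $\vartheta_n\in\R$ such that the maps
\[
 \Psi_n(x)=\exp\Bigl(\frac{2\pi}{\eta_n}\bigl(\lambda_n(\fh_n(x)-1)+is_n(x)\bigr)+i\vartheta_n\Bigr)
\]
satisfy $\max_{x:\,\phi_n(x)\in K}|\Psi_n(x)-\phi_n(x)|\to0$ in probability for each compact $K\subset\D\setminus\{0\}$. The measures $(c/n)\sum_x\delta_{\Psi_n(x)}$ converge in law to $\mu$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:setup} fixes the notation and collects elementary facts about tilings.

Section~\ref{sec:harmonic} proves Theorem~\ref{thm:local}. The use of planarity to control all starting points from one follows an idea of Yadin and Yehudayoff \cite{YY11}, and the passage from harmonic functions back to the walk is as in \cite{BG24}. The central point is that the discrete harmonic approximations of $z$ and $z^2$ force the energy measure to be isotropic and divergence-free, and hence a multiple of Lebesgue measure. A length--area estimate in the spirit of \cite{Duf62} then gives a sharp Lipschitz bound for conjugate functions, which is enough to identify them. The dual walk plays no part in this argument.

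Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}. The direct implication rests on a distortion estimate modeled on the Courant--Lebesgue lemma. The converse uses the hypercircle inequality of Prager and Synge \cite{PS47}. Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}.

\section{Background and setup}\label{sec:setup}

\subsection{Basic definitions}
We write $B(z,r)$ for a spherical disk, or \emph{cap}, and $\D(z,r)$ for a Euclidean disk. All our statements are invariant under M\"obius transformations, which we use freely to change coordinates. We identify faces with dual vertices.

The mesh \emph{tends to zero locally in $D$} if, for each compact $K\subset D$, the largest diameter of a face whose closure meets $K$ tends to zero. The dual face around a vertex $x$ lies in the union of the closed faces incident to $x$, and the same is true with the roles reversed. So this property holds for $\GG^n$ if and only if it holds for $\widehat\GG^n$. For a connected closed set $\beta\subseteq\Sp$, let $\GG[\beta]$ be the union of the boundaries of the faces whose closures meet $\beta$. This is a connected subgraph, and it contains every edge which meets $\beta$.

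A \emph{harmonic sequence} on an open set $U$ is a sequence of functions $h_n$ on the vertices of $\GG^n$ such that, for each compact $K\subset U$ and all large $n$, $h_n$ is discrete harmonic at every vertex in $K$. It \emph{converges} to $h$ if $\max_{x\in K}|h_n(x)-h(x)|\to0$ for each such $K$.

\subsection{Electrical networks}
For an oriented edge $e$, put $df(e)=f(e^+)-f(e^-)$, and orient $\hat e$ by turning $e$ counterclockwise. Define
\[
 Lf(x)=\sum_{e:\,e^-=x}c_e\,df(e),\qquad
 \Gamma(f,g)=\sum_ec_e\,df(e)\,dg(e)\,\delta_{z_e},
\]
where the second sum is over unoriented edges. The total mass of $\Gamma(f,g)$ is $\EE(f,g)=-\sum_xf(x)Lg(x)$. We abbreviate $\Gamma(f)=\Gamma(f,f)$ and $\EE(f)=\EE(f,f)$. A hat refers to the dual network, and a subscript $n$ to $\GG^n$.

For a function $f$ on vertices, a function $w$ on faces and a closed dual path $\gamma$ in $\C$,
\begin{equation}\label{eq:stokes}
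 \sum_edf(e)\,dw(\hat e)=0,\qquad
 \sum_{\hat e\in\gamma}c_e\,df(e)=\sum_x\wind(\gamma,x)\,Lf(x).
\end{equation}
By the second identity, in a simply connected region where $h$ is harmonic the equation $d\tilde h(\hat e)=c_e\,dh(e)$ defines a function $\tilde h$ on faces, up to a constant. This is the \emph{conjugate} of $h$, and it is harmonic for the dual conductances.

We use the maximum principle in the following form. If $f$ is harmonic on a proper subset $A$ of the vertices, then each $x\in A$ is joined to a vertex outside $A$ by a path on which $f\ge f(x)$, and also by a path on which $f\le f(x)$.

\begin{lemma}[Length--area estimate]\label{lem:la}
Let $A$ be a closed rectangle or a closed round annulus in $\C$. Let $F$ be a function on vertices and $w$ a function on faces. Suppose that $F\le0$ at both endpoints of each edge which meets the left side (or the inner circle) of $A$, and that $F\ge1$ at both endpoints of each edge which meets the right side (or the outer circle). Put
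$I=\sum_{e\cap A\ne\emptyset}|dF(e)|\,|dw(\hat e)|$.
\begin{enumerate}[(a)]
\item For a rectangle, there are faces $\hat x,\hat y$, whose closures meet the top and the bottom side respectively, with $|w(\hat x)-w(\hat y)|\le I$.
\item For an annulus, suppose that $w$ is harmonic at each face whose closure meets the closed outer disk, and that not every face is of this kind. Then the oscillation of $w$ over the faces which meet the inner disk is at most $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in(0,1)$, let $\Pi_t$ be the set of edges which meet $A$ and have one endpoint in $\{F\le t\}$ and the other in $\{F>t\}$. Averaging over $t$, we find a $t$ with $\sum_{e\in\Pi_t}|dw(\hat e)|\le I$. Consider the subgraph induced by $\{F\le t\}$ together with the left (inner) boundary, and the subgraph induced by $\{F>t\}$ together with the right (outer) boundary. These are disjoint compact sets. Take a smooth function which equals $0$ on the first and $1$ on the second. A regular level set of this function contains a curve $\beta\subset A$ which joins top to bottom, or which separates the two circles. This curve avoids the vertices and meets only edges of $\Pi_t$. So the faces whose closures meet $\beta$ are connected by duals of edges of $\Pi_t$, and the oscillation of $w$ over these faces is at most $I$. This proves (a). For (b), note that the two dual paths which the maximum principle provides from a face meeting the inner disk both contain a face whose closure meets $\beta$.
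\end{proof}

\subsection{Some properties of the Smith embedding}
The tiles cover the compactified cylinder and have disjoint interiors; see \cite{BSST40}, \cite[Theorem~3.1]{BS96} and \cite[Section~2.5]{BGS25}. For a vertex $x$, let $H_x$ be the union of the sides at height $\fh(x)$ of the tiles of the edges at $x$. This set is connected, because consecutive edges around $x$ share a face.

If $x$ is not a pole, Kirchhoff's node law shows that a generic point of $H_x$ has tiles of edges at $x$ both above and below it. The cycle law gives the analogous statement for faces and vertical sides. Since interiors are disjoint, two tiles which abut along a horizontal segment have the corresponding vertex in common, and two tiles which abut along a vertical segment have the corresponding face in common.

For a function $f$ on vertices, let $f^{\rm v}$ be the function on the cylinder which interpolates $f(e^-)$ and $f(e^+)$ linearly in the vertical direction on each live tile, and which equals $f(a)$ on $R_a$ and $f(b)$ on $R_b$. For a function $w$ on faces, define $w^{\rm h}$ on the live tiles by horizontal interpolation, and set it to zero on $R_a$ and $R_b$. By the previous paragraph, $f^{\rm v}$ is continuous on almost every vertical line, and $w^{\rm h}$ is continuous on almost every horizontal line. In the coordinates $(s,y)=(s,\lambda t)$, integration over each tile gives
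\begin{equation}\label{eq:interp}
 \int|\partial_yf^{\rm v}|^2\le\lambda^{-1}\EE(f),\qquad
 \int|\partial_sw^{\rm h}|^2\le\lambda\,\widehat\EE(w).
\end{equation}
Both integrals are unchanged by dilations of the cylinder.

\begin{lemma}\label{lem:chain}
Let $Y$ be a connected subset of the compactified cylinder. Any two edges or poles whose tiles meet $Y$ are joined by a chain of such edges or poles in which consecutive members are at distance at most the mesh.
\end{lemma}
\begin{proof}
The tiles are finitely many closed sets which cover $Y$, so it is enough to treat a single point $Y=\{q\}$. Among the tiles with non-empty interior which contain $q$, consecutive ones around $q$ abut along a segment, and so they have a vertex or a face in common. Now suppose that $R_e=\{q\}$. Follow a path from $e$ until it first reaches a vertex $y$ incident to a live edge. For each earlier vertex $x$, the set $H_x$ is finite and connected, hence a point. So all edges on this path have the tile $\{q\}$, and $q\in H_y$. The connected set $H_y$ is covered by the tiles of the live edges at $y$, so one of these contains $q$.
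\end{proof}

\begin{remark}\label{rem:3conn}
In a $3$-connected network every vertex is incident to a live edge, by an argument going back to Tutte \cite{Tut63}. Otherwise, a component of the remaining vertices has at least three neighbors, all at the same height $t$ and all incident to live edges. Then $0<t<1$, and each of the three is adjacent to the connected sets $\{\fh>t\}$ and $\{\fh<t\}$. This produces a $K_{3,3}$ minor.
\end{remark}

\section{Harmonic functions under the invariance principle}\label{sec:harmonic}

\subsection{From one starting point to all starting points}

\begin{proposition}\label{prop:A}
The weak and the uniform invariance principle in $D$ are both equivalent to the following property.
\begin{enumerate}
\item[(A)] The mesh tends to zero locally in $D$. For each compact $K\subset D$ there is $r_0>0$ such that, if $V$ is a cap with center in $K$ and radius at most $r_0$, then every function harmonic near $\overline V$ is the limit of a harmonic sequence on $V$.
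\end{enumerate}
If they hold, then the approximation in (A) is possible for every cap or round annulus $V\Subset D$. Moreover, every locally bounded harmonic sequence on an open subset of $D$ has a subsequence which converges to a harmonic function.
\end{proposition}
\begin{proof}
The uniform principle clearly implies the weak one. In Steps 1--3 we assume the weak one. Say that a curve \emph{encircles} an annulus if its trace contains a loop in the annulus which separates the two boundary circles. Consider a small annulus whose radii have ratio $2$, and Brownian motion started on its middle circle. With probability at least a universal $p_0>0$, it encircles the annulus before leaving it, and does so in a way that is stable under small uniform perturbations.

\step{Step 1: localization.} Suppose that, along a subsequence, faces with diameter bounded below meet a compact subset of $D$. Then they all cross some fixed annulus in $D$. The walk cannot encircle this annulus, while $W$ stably does so with positive probability before leaving a suitable $U\Subset D$. This is a contradiction, so the mesh tends to zero locally.

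Let $B(z,r)\Subset V\Subset D$ be caps. Choose a smoothly bounded domain $U$ with $V\Subset U\Subset D$ and $\nu(U)>0$. With positive probability, $W$ enters $B(z,r)$ before leaving $U$. Brownian motion immediately crosses any smooth curve that it hits. Hence this event, and the piece of $W$ from the entrance time to the next exit from $V$, are almost surely continuous functions of the curve. Conditioning on this event and on its discrete counterpart, and using the strong Markov property, we obtain:
\begin{enumerate}
\item[$(*)$] There are distributions $\nu_n'$ on the vertices in $B(z,r)$ and $\nu'$ on $\overline{B(z,r)}$ such that the walk from $\nu_n'$ converges in law to Brownian motion from $\nu'$, when both are stopped on exiting $V$ and viewed modulo time change.
\end{enumerate}

\step{Step 2: equicontinuity.} Let $h_n$ be a harmonic sequence with $|h_n|\le1$ near $\overline V$, where $V=B(z,R)\Subset D$. Fix $\eps>0$. We claim that, for small $r$ and then large $n$, the oscillation of $h_n$ on $B(z,r)$ is at most $\eps$.

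Fix $N$ with $\lfloor N/2\rfloor>4/\eps$. If $r$ is small, then Brownian motion from any point of $\overline{B(z,r)}$ stably encircles $N$ of the dyadic annuli between radii $r$ and $R$, in disjoint time intervals and before exiting $V$, with probability at least $2/3$. By $(*)$, the walk $X$ from $\nu_n'$ does so with probability at least $1/2$ for large $n$. Suppose that $h_n(x)-h_n(y)>\eps$ for some $x,y\in B(z,r)$. There are paths from $x$ and from $y$ to the complement of $V$ on which $h_n\ge h_n(x)$ and $h_n\le h_n(y)$ respectively. By planarity, each of the $N$ loops shares a vertex with both paths. So the martingale $h_n(X_{k\wedge\tau_V})$ makes at least $\lfloor N/2\rfloor$ upcrossings of $[h_n(y),h_n(x)]$ with probability at least $1/2$. By Doob's inequality, the expected number of upcrossings is at most $2/\eps$. This contradiction proves the claim.

\step{Step 3: proof of (A).} Let $V\Subset D$ be a cap, let $p$ be harmonic near $\overline V$, and put $p_n(x)=\mathbb E_x[p(X_{\tau_V})]$. Let $x_n\to z\in V$. By $(*)$ we have $\int p_n\,d\nu_n'\to\int p\,d\nu'$. Letting $r\to0$ and using Step 2, we get $p_n(x_n)\to p(z)$. So $p_n$ converges to $p$.

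\step{Step 4: (A) implies the uniform principle.} Let $x_n\to z\in K$ and $r\le r_0/2$, and let $\tau$ be the exit time from $B(x_n,r)$ of the walk started at $x_n$. By (A) and optional stopping, $\mathbb E[p(X_\tau)]\to p(z)$ for every $p$ which is harmonic near $\overline{B(z,2r)}$. Such functions are dense in $C(\partial B(z,r))$. So the law of $X_\tau$ converges to the uniform law on $\partial B(z,r)$. By compactness of $K$, this convergence is uniform in the starting vertex.

Given $\eps$ and $U$, take $K\subset D$ to be a compact neighborhood of $\overline U$, and take $r<\eps/5$ small. Cut both the walk and $W$ at their successive exits from caps of radius $r$ centered at the previous cut point. Choose $N$ so that $W$ is cut fewer than $N$ times before time $1/\eps$ with probability at least $1-\eps/2$. By the previous paragraph, for large $n$ we can couple the first $N$ cut points to be within $r$ of each other, until $W$ leaves $U$, with probability at least $1-\eps/2$. Each piece stays within $r+o(1)$ of its initial point. Hence the walk is $(\eps,U)$-close to $W$.

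\medskip
Finally, under the uniform principle, $\mathbb E_x[p(X_{\tau_V})]$ converges to $p$ for annuli $V$ as well. A locally bounded harmonic sequence has a convergent subsequence by Step 2 and the Arzel\`a--Ascoli theorem. By Step 4, the limit has the mean value property.
\end{proof}

\subsection{Energy measures}
For the rest of this section we assume the uniform invariance principle in $D$. Near any given point of $D$ we may choose a M\"obius coordinate in which that point is $0$ and $\overline{\D(0,4)}\subset D$. Put $\Delta=\D(0,2)$. Let $Z_n=u_n+iv_n$ be a harmonic sequence on $\D(0,4)$ which converges to $z$. If $F$ has compact support in $\Delta$, we set $F\circ Z_n=0$ outside $\Delta$.

\begin{lemma}\label{lem:energy}
There are numbers $s_n>0$ with the following properties.
\begin{enumerate}[(a)]
\item For real $F,G\in C^1(\C)$, we have $s_n^{-1}\Gamma_n(F\circ Z_n,G\circ Z_n)\to\nabla F\cdot\nabla G\,dA$ vaguely on $\Delta$.
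\item If a harmonic sequence $h_n$ converges to a harmonic function $h$ on an open set $U\subseteq\Delta$, then $s_n^{-1}\Gamma_n(h_n-h\circ Z_n)\to0$ vaguely on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
 m_n(x)=\sum_{e:\,e^-=x}c_e|dZ_n(e)|^2,\qquad s_n=\frac1{4\pi}\sum_{|x|<1}m_n(x).
\]
Then $s_n>0$ for large $n$. Since $L_nZ_n=0$ on $\D(0,3)$, for $x\in\D(0,3)$ we have
\begin{equation}\label{eq:taylor}
 L_n|Z_n|^2(x)=m_n(x),\qquad L_n(Z_n^2)(x)=\sum_{e:\,e^-=x}c_e\,dZ_n(e)^2,\qquad |L_n(F\circ Z_n)(x)|\le C_F\,m_n(x).
\end{equation}
The last bound is Taylor's formula for a function $F$ of class $C^2$.

\step{Step 1: a mass bound.} Let $q_n(x)$ be the probability that the walk from $x$ hits $\{|z|\le1/2\}$ before $\{|z|\ge3\}$. By the invariance principle, $q_n$ is bounded below on $\Delta$ by a positive constant for large $n$. The positive part of $L_nq_n$ has total mass $\EE_n(q_n)$, and $|Z_n|\le4$ on its support. Hence
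\[
 \sum_xq_n(x)m_n(x)=\sum_x|Z_n(x)|^2L_nq_n(x)\le16\,\EE_n(q_n).
\]
Let $\chi$ be a smooth function which equals $1$ on $\D(0,2/3)$ and vanishes outside $\D(0,3/4)$. Dirichlet's principle gives $\EE_n(q_n)\le\EE_n(\chi\circ Z_n)\le Cs_n$. Therefore
\begin{equation}\label{eq:mass}
 \sum_{x\in\Delta}m_n(x)=O(s_n).
\end{equation}

\step{Step 2: isotropy.} Let $Q_n$ be a harmonic sequence on $\D(0,4)$ which converges to $z^2$. For $\varphi\in C_c^\infty(\Delta)$, put $\varphi_n=\varphi\circ Z_n$. By summation by parts, \eqref{eq:taylor} and \eqref{eq:mass},
\[
 \sum_x\varphi_n(x)\sum_{e:\,e^-=x}c_e\,dZ_n(e)^2=\sum_x\varphi_nL_n(Z_n^2-Q_n)=\sum_x(Z_n^2-Q_n)L_n\varphi_n=o(s_n).
\]
By \eqref{eq:mass}, we may pass to a subsequence along which $\Gamma_n(u_n)$, $\Gamma_n(v_n)$ and $\Gamma_n(u_n,v_n)$, divided by $s_n$, converge vaguely on $\Delta$. The real and imaginary parts of the last display show that the first two have the same limit $m$ and that the third tends to zero. Since $d(F\circ Z_n)(e)=\nabla F(z_e)\cdot dZ_n(e)+o(1)|dZ_n(e)|$, it follows that
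\[
 s_n^{-1}\Gamma_n(F\circ Z_n,G\circ Z_n)\longrightarrow\nabla F\cdot\nabla G\;dm .
\]

\step{Step 3: identification of $m$.} Harmonicity gives $\EE_n(u_n,\varphi_n)=\EE_n(v_n,\varphi_n)=0$. In the limit, $\int\nabla\varphi\,dm=0$ for all $\varphi\in C_c^\infty(\Delta)$. So $m$ is a multiple of Lebesgue measure. The measures $s_n^{-1}\sum_xm_n(x)\delta_x$ converge to $4m$, so the multiple is $1$ by the definition of $s_n$. This proves (a).

\step{Step 4: proof of (b).} Put $\psi_n=h_n-h\circ Z_n$. Then $\psi_n\to0$ and $|L_n\psi_n|\le Cm_n$, uniformly on compact subsets of $U$. For $0\le\varphi\in C_c^\infty(U)$, expanding $L_n(\psi_n^2)$ and summing by parts gives
\[
 \sum_x\varphi_n(x)\sum_{e:\,e^-=x}c_e\,d\psi_n(e)^2=\sum_x\psi_n^2L_n\varphi_n-2\sum_x\varphi_n\psi_nL_n\psi_n=o(s_n).\qedhere
\]
\end{proof}

By Lemma~\ref{lem:energy} and the Cauchy--Schwarz inequality, in the setting of (b) we have
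\begin{equation}\label{eq:energy}
 s_n^{-1}\Gamma_n(h_n)\to|\nabla h|^2\,dA,\qquad s_n^{-1}\Gamma_n(h_n,F\circ Z_n)\to\nabla h\cdot\nabla F\,dA .
\end{equation}
Apply the first limit to a non-constant $h$ on a cap in the overlap of two charts $\Delta$. It shows that the ratio of the two sequences $s_n$ tends to $1$. As $D$ is connected, we may use a single sequence $\sigma_n$ in all charts. This proves Theorem~\ref{thm:local}(i). A partition of unity and Lemma~\ref{lem:energy}(a) also show that, for each $F\in C_c^\infty(D)$, there are functions $F_n$ on vertices with
\begin{equation}\label{eq:recovery}
 \sup_x|F_n(x)-F(x)|\to0,\qquad\EE_n(F_n)=O(\sigma_n),
\end{equation}
and with $F_n=0$ outside any given neighborhood of the support of $F$ for large $n$.

\subsection{Conjugate functions}

\begin{lemma}\label{lem:lip}
Let a harmonic sequence $h_n$ converge to a harmonic function $h$ on a disk $V\subseteq\Delta$. Put $w_n=\tilde h_n/\sigma_n$, normalized to vanish at a face tending to the center of $V$. Every subsequence has a further subsequence along which $w_n$ converges locally uniformly to a function $w$ with
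\begin{equation}\label{eq:lip}
 |w(z)-w(z')|\le|z-z'|\max_{[z,z']}|\nabla h|,\qquad z,z'\in V.
\end{equation}
\end{lemma}
\begin{proof}
For compact $A\subset V$ and $F\in C^1(\C)$, the Cauchy--Schwarz inequality, Lemma~\ref{lem:energy}(a) and \eqref{eq:energy} give
\begin{equation}\label{eq:cs}
 \limsup_n\sum_{e\cap A\ne\emptyset}|d(F\circ Z_n)(e)|\,|dw_n(\hat e)|\le\Bigl(\int_A|\nabla F|^2\Bigr)^{1/2}\Bigl(\int_A|\nabla h|^2\Bigr)^{1/2}.
\end{equation}
First let $A$ be the annulus with center $z$ and radii $r$ and $2r$. Take $F<0$ on the inner circle and $F>1$ on the outer circle, with $|\nabla F|\le2/r$. By Lemma~\ref{lem:la}(b), the oscillation of $w_n$ on $\D(z,r)$ is at most $Cr\max_A|\nabla h|+o(1)$. So subsequential limits $w$ exist and are continuous.

Next let $A$ be a rectangle of length $l=|z-z'|$ and width $\delta$, with $z$ and $z'$ at the midpoints of its top and bottom sides. Let $F$ be the affine function which equals $-\delta$ on the left side and $1+\delta$ on the right side. Then the right-hand side of \eqref{eq:cs} is at most $(1+2\delta)\,l\max_A|\nabla h|$. Apply Lemma~\ref{lem:la}(a), and let $n\to\infty$ and then $\delta\to0$.
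\end{proof}

The constant $1$ in \eqref{eq:lip} is what allows us to identify the limit.

\begin{lemma}\label{lem:log}
Let $A=\{r<|z-z_0|<R\}$ with $\overline{\D(z_0,R)}\subset\Delta$, and let $\ell_n$ be a harmonic sequence on $A$ which converges to $\ell(z)=\log|z-z_0|$. On each disk in $A$, the functions $\tilde\ell_n/\sigma_n$ converge locally uniformly to $\arg(z-z_0)$, up to additive constants.
\end{lemma}
\begin{proof}
Let $\chi$ be a smooth radial function about $z_0$ which equals $1$ near $\overline{\D(z_0,r)}$ and has compact support in $\D(z_0,R)$. By \eqref{eq:stokes} and \eqref{eq:energy}, the increment of $\tilde\ell_n$ along a dual path which winds once counterclockwise around $A$ is
\[
 \sum_x\chi(Z_n(x))L_n\ell_n(x)=-\EE_n(\chi\circ Z_n,\ell_n)=(2\pi+o(1))\,\sigma_n .
\]
Lift to the universal cover of $A$, which is a strip in the coordinate $\xi+i\theta=\log(z-z_0)$. By Lemma~\ref{lem:lip}, any subsequential limit $w$ of $\tilde\ell_n/\sigma_n$ is $1$-Lipschitz on the strip. It also satisfies $w(\xi,\theta+2\pi)=w(\xi,\theta)+2\pi$. These two facts force $w=\theta+k(\xi)$ for some function $k$. Then $|\theta+k(\xi)-k(\xi')|^2\le\theta^2+|\xi-\xi'|^2$ for all real $\theta$, so $k$ is constant.
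\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
Part (i) is proved above. For (ii), it is enough to work on a disk $V\subseteq\Delta$ and to identify a subsequential limit $w$ from Lemma~\ref{lem:lip}. Fix $z_1\in V$. We can choose $z_0\ne z_1$ close to $z_1$, and $\alpha\in\R$, such that $\nabla h(z_1)=\alpha\nabla\ell(z_1)$, where $\ell=\log|\cdot-z_0|$. Take an annulus as in Lemma~\ref{lem:log} which contains $z_1$. A harmonic sequence $\ell_n\to\ell$ on it exists by Proposition~\ref{prop:A}. By Lemma~\ref{lem:log}, near $z_1$ the normalized conjugates of $h_n-\alpha\ell_n$ converge to $w-\alpha\tilde\ell$, up to a constant. So \eqref{eq:lip}, applied to $h-\alpha\ell$, gives
\[
 (w-\alpha\tilde\ell)(z)-(w-\alpha\tilde\ell)(z_1)=O(|z-z_1|^2).
\]
Hence $w$ is differentiable at $z_1$, with $\nabla w(z_1)=\alpha\nabla\tilde\ell(z_1)=\nabla\tilde h(z_1)$. Since $z_1$ was arbitrary, $w-\tilde h$ is constant. This proves (ii).

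Every harmonic function on a cap is the conjugate of a harmonic function, and discrete conjugates are harmonic on the dual. So (ii) and Proposition~\ref{prop:A} show that $\widehat\GG^n$ has property (A), and hence satisfies both invariance principles. The converse follows by exchanging $\GG^n$ and $\widehat\GG^n$. Finally, $\widehat\Gamma_n(\tilde h_n/\sigma_n)=\sigma_n^{-2}\Gamma_n(h_n)$, so the dual conductivity is asymptotic to $1/\sigma_n$. \qed

\section{Proof of the main result}\label{sec:main}

\subsection{From the walk to the tilings}

\begin{proposition}\label{prop:direct}
Assume the uniform invariance principle in $\Sp$, and let $\sigma_n$ be the conductivity. For every non-degenerate sequence of poles, the Smith embeddings converge with stretch $\sigma_n$.
\end{proposition}
\begin{proof}
It suffices to show that every subsequence has a further subsequence along which suitable $M_n$ exist. So we may assume that $a_n\to a$ and $b_n\to b$, where $a=b$ is allowed. Put $D=\Sp\setminus\{a,b\}$. We use the coordinates $(s,y)=(s,\sigma_nt)$ on the cylinder, and write $\zeta=y+is$.

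Fix a closed cap $K_0\subset D$, and a point $\zeta_n$ in the tile of an edge which tends to the center of $K_0$. Let $Q_S$ be the ball of radius $S$ about $\zeta_n$ for the distance $\max(|s|,|y|)$ on the cylinder. For compact $K\subset D$, let $\omega_n(K)$ be the least $S$ such that $Q_S$ contains the tiles of all edges which meet $K$. Put $\omega_n=\omega_n(K_0)$.

\step{Step 1: a distortion estimate.} We claim that, for each compact $K\subset D$ and all large $n$,
\begin{equation}\label{eq:koebe}
 \omega_n(K)\le C_K\,\omega_n .
\end{equation}
We may assume that $K$ is a closed cap of smaller radius than $K_0$. Choose a continuum $\beta$ which contains $K$ and the center of $K_0$, and a closed Jordan domain $N\subset D$ which contains $\beta$ in its interior but does not contain $K_0$. Let $F$ be smooth, equal to $1$ near $\beta$, and supported in the interior of $N$. By \eqref{eq:recovery} for $\GG^n$ and for $\widehat\GG^n$, there are approximations $F_n$ on vertices and $\hat F_n$ on faces with $\EE_n(F_n)=O(\sigma_n)$ and $\widehat\EE_n(\hat F_n)=O(1/\sigma_n)$. By \eqref{eq:interp},
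\begin{equation}\label{eq:inverse}
 \int|\partial_yF_n^{\rm v}|^2+|\partial_s\hat F_n^{\rm h}|^2\le C .
\end{equation}
On a live tile $R_e$, both $F_n^{\rm v}$ and $\hat F_n^{\rm h}$ equal $F(z_e)+o(1)$. On the tiles of the poles, both vanish.

Let $Y$ be the union of the sets $H_x$ and $R_e$ over the vertices and edges of $\GG^n[\beta]$. Define $Y'$ in the same way from $\GG^n[\overline{\Sp\setminus N}]$, and add to it the tiles of the poles. Both sets are connected, and both meet $Q_{\omega_n}$. Let $\omega_n<S<\omega_n(K)$. We discard the finitely many $S$ for which $2S=\eta_n$ or a side of $Q_S$ is collinear with a side of a tile.

The boundary $\partial Q_S$ is a square or a pair of horizontal circles, and its length is at most $8S$. The set $Y$ is not contained in $Q_S$, so it meets a component $\gamma$ of $\partial Q_S$. The set $Y'$ contains both ends of the cylinder, so it meets every component. Consider the function on $\gamma$ which equals $F_n^{\rm v}$ on vertical sides and $\hat F_n^{\rm h}$ on horizontal sides. It is continuous except for at most four jumps of size $o(1)$. It takes a value $1+o(1)$ because $\gamma$ meets $Y$, and a value $o(1)$ because $\gamma$ meets $Y'$. By the Cauchy--Schwarz inequality, for large $n$ the integral over $\gamma$ of the integrand in \eqref{eq:inverse} is at least $1/(32S)$. Integrating over $S$ proves \eqref{eq:koebe}.

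By non-degeneracy, some fixed compact subset of $D$ meets a live edge for all large $n$. So \eqref{eq:koebe} also shows that $\omega_n>0$.

\step{Step 2: the limit is a M\"obius transformation.} By \eqref{eq:koebe}, $h_n=(\sigma_n\fh_n-\operatorname{Re}\zeta_n)/\omega_n$ is a locally bounded harmonic sequence on $D$. Pass to a subsequence along which it converges to a harmonic function $h$. We have $\tilde h_n/\sigma_n=\fw_n/\omega_n$. So, by Theorem~\ref{thm:local}(ii), on each simply connected $V$ with $K_0\subset V\Subset D$, a branch $f_n$ of $(\zeta-\zeta_n)/\omega_n$ satisfies
\[
 f_n=f(z_e)+o(1)\quad\text{on }R_e,\qquad\text{where }f=h+i\tilde h,
\]
locally uniformly in $e$. The function $f$ vanishes at the center of $K_0$, and $\max_{K_0}|f|\ge1$ by the definition of $\omega_n$. So $f$ is not constant.

Note that $\Area(R_e)/\omega_n^2=c_e\,dh_n(e)^2/\sigma_n$. The tiles of the edges which meet $K_0$ have disjoint interiors and lie in a band of area $2\omega_n\eta_n$. Theorem~\ref{thm:local}(i) therefore gives $2\eta_n/\omega_n\ge\int_{K_0}|\nabla h|^2-o(1)$. So we may assume that $\kappa_n=2\pi\omega_n/\eta_n$ converges to a finite limit $\kappa\ge0$. Put
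\[
 G_n=\kappa_n^{-1}\bigl(\exp(2\pi(\zeta-\zeta_n)/\eta_n)-1\bigr).
\]
This function is single-valued, and it is an affine function of $E_{\sigma_n}$. On $R_e$ it equals $G(z_e)+o(1)$, locally uniformly in $D$, where $G=(e^{\kappa f}-1)/\kappa$, or $G=f$ if $\kappa=0$. Thus $G$ is a single-valued, non-constant holomorphic function on $D$.

Let $K\subset D$ be a finite union of closed caps. By Theorem~\ref{thm:local}(i), the total area of the sets $G_n(R_e)$ with $z_e\in K$ converges to $\int_Ke^{2\kappa h}|\nabla h|^2=\int_K|G'|^2$. These sets have disjoint interiors and lie within $o(1)$ of $G(K)$. Hence $\int_K|G'|^2\le\Area(G(K))$. If $G$ were not injective, this would fail for the union of two disjoint caps with overlapping images. So $G$ is injective on $\Sp\setminus\{a,b\}$, and it is therefore a M\"obius transformation.

\step{Step 3: the poles.} The map $\Psi_n=G^{-1}\circ G_n$ has the form $M_n\circ E_{\sigma_n}$. By Step 2, it satisfies the estimate of Definition~\ref{def:smith} for the edges in any compact subset of $D$. Let $\rho>0$ be small, and apply Lemma~\ref{lem:chain} to the connected set $Y=\Psi_n^{-1}(\Sp\setminus B(a,3\rho))$. For large $n$, some edge far from $a$ has a tile which meets $Y$, while no edge meeting $\{\rho\le\dist(\cdot,a)\le2\rho\}$ has such a tile. Hence the tile of each edge or pole which meets $B(a,\rho)$ is mapped into $B(a,3\rho)$. The same holds at $b$, and the proof is complete.
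\end{proof}

\subsection{From two tilings to the walk}
In this subsection we assume Theorem~\ref{thm:main}(e). Let $P=\{a^1,b^1,a^2,b^2\}$; these points are distinct. For $j=1,2$, let $\Lambda^j$ be a M\"obius transformation which sends $(a^j,b^j)$ to $(0,\infty)$, and write $\log\Lambda^j=g^j+i\theta^j$. We call the level sets of $\theta^j$ \emph{meridians}. They are circular arcs from $a^j$ to $b^j$.

Let $\lambda_n^j$ be the stretch of the $j$th sequence. By \eqref{eq:normal}, after stretching, dilating and translating, its tiles lie in $(\R/2\pi\Z)\times\R$, with heights $g_n^j$ on vertices and horizontal positions $\theta_n^j$ on faces such that
\begin{equation}\label{eq:cr}
 d\theta_n^j(\hat e)=c_e\,dg_n^j(e)/\lambda_n^j .
\end{equation}
Moreover, if the cylinder is identified with the sphere through $(\theta^j,g^j)$, then each tile $R_e^j$ is uniformly close to its edge $e$.

\begin{lemma}\label{lem:two}
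The mesh tends to zero, and $\lambda_n^1/\lambda_n^2\to1$. With $\lambda_n=\lambda_n^1$, for $j,k\in\{1,2\}$ we have
\[
 \lambda_n^{-1}\Gamma_n(g_n^j,g_n^k)\longrightarrow\nabla g^j\cdot\nabla g^k\,dA\qquad\text{vaguely on }\Sp\setminus P.
\]
\end{lemma}
\begin{proof}
The tiles of the edges around a face all touch one vertical line. So the boundary of the face is within $o(1)$ of a meridian of each of the two families. Two such meridians lie on different circles. Hence every Hausdorff limit of face boundaries is a connected set with at most two points, that is, a point. The edges become dense because the tiles cover the sphere. It follows that the mesh tends to zero.

Let $\varphi\in C_c^\infty(\Sp\setminus P)$, regard it as a function on the $j$th cylinder, and let $\varphi_e^j$ be its average over $R_e^j$. Interpolate $g_n^k$ vertically in the $j$th tiling. By \eqref{eq:cr},
\begin{equation}\label{eq:cross}
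 \frac1{\lambda_n^j}\sum_e\varphi_e^j\,c_e\,dg_n^j(e)\,dg_n^k(e)=\int\varphi\,\partial_y(g_n^k)^{\rm v}=-\int(\partial_y\varphi)\,(g_n^k)^{\rm v}\longrightarrow\int\varphi\,\nabla g^j\cdot\nabla g^k\,dA .
\end{equation}
Taking $k=j$ shows that $\Gamma_n(g_n^j)/\lambda_n^j$ is locally bounded and has the stated limit. Now let $k\ne j$, and consider the $n$ for which $\lambda_n^k\le\lambda_n^j$. By the Cauchy--Schwarz inequality, $\Gamma_n(g_n^j,g_n^k)$ has local total variation $O(\lambda_n^j)$. So replacing $\varphi_e^j$ or $\varphi_e^k$ by $\varphi(z_e)$ changes the sum in \eqref{eq:cross} by $o(\lambda_n^j)$. Denote the limit in \eqref{eq:cross} by $I$. Using \eqref{eq:cross} also with $j$ and $k$ exchanged, we get
\[
 \int\varphi\,d\Gamma_n(g_n^j,g_n^k)=\lambda_n^jI+o(\lambda_n^j)=\lambda_n^kI+o(\lambda_n^j).
\]
The rational function $\varrho=(\log\Lambda^1)'/(\log\Lambda^2)'$ is not constant, so $\nabla g^1\cdot\nabla g^2$ is not identically zero. Choosing $\varphi$ with $I\ne0$ gives $\lambda_n^k/\lambda_n^j\to1$, and the lemma follows.
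\end{proof}

The pairs $(g^1,g^2)$ and $(\theta^1,\theta^2)$ are local coordinates off the real algebraic curve $\Sigma=\varrho^{-1}(\R\cup\{\infty\})$, which contains $P$. The next lemma allows us to cross this curve.

\begin{lemma}\label{lem:dense}
There is a finite set $P'$ with $P\subset P'\subset\Sigma$ and the following property. Every $p\in C^\infty(\Sp)$ can be approximated, in the norm $\|\cdot\|_\infty+\|\nabla\cdot\|_{L^2}$, by smooth functions $f$ which are constant near each point of $P'$ and which, near each point of $\Sigma\setminus P'$, are smooth functions of $g^1$ alone. The same holds with $\theta^1$ in place of $g^1$.
\end{lemma}
\begin{proof}
Let $P'$ consist of $P$, the singular points of $\Sigma$, and the points at which $\Sigma$ is tangent to a level line of $g^1$ or of $\theta^1$. This set is semialgebraic, so it is finite unless $g^1$ or $\theta^1$ is constant on an arc of $\Sigma$. Since $\varrho$ is real on such an arc, $g^2$, respectively $\theta^2$, is then constant on it too. If $\theta^1$ and $\theta^2$ are constant on the arc, then it lies on a circle through all four poles. If $g^1$ and $g^2$ are constant on it, then it lies on a circle whose reflection exchanges $a^j$ and $b^j$ for both $j$. The circle through $a^1,b^1,a^2$ is invariant under this reflection, so it contains $b^2$. Both cases are excluded, and so $P'$ is finite.

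We may first make $p$ constant near each point of $P'$. This is done by a cutoff on a small cap, which changes $p$ by a uniformly small function with bounded gradient and small support. Away from $P'$ and near $\Sigma$, let $\pi$ be the smooth projection onto $\Sigma$ along the level lines of $g^1$. For a smooth cutoff $\chi$ which equals $1$ near $0$, put
\[
 f=p+\chi\bigl(\dist(\cdot,\Sigma)/\delta\bigr)\,(p\circ\pi-p).
\]
The correction vanishes as one approaches the neighborhoods of $P'$ on which $p$ is constant, and we extend it by zero there. It has size $O(\delta)$, bounded gradient, and support of area $O(\delta)$. So $f$ has the required properties as $\delta\to0$. The proof for $\theta^1$ is the same.
\end{proof}

\begin{proposition}\label{prop:converse}
Property (A) of Proposition~\ref{prop:A} holds in $\Sp$.
\end{proposition}
\begin{proof}
Let $V$ be a cap which is so small that $\overline V$ contains at most one point of $P$. Let $p$ be harmonic near $\overline V$, with conjugate $\tilde p$, and extend both smoothly to $\Sp$. Fix $\delta>0$. Using Lemma~\ref{lem:dense}, choose $f$ within $\delta$ of $p$ and adapted to $g^1$, and $\tilde f$ within $\delta$ of $\tilde p$ and adapted to $\theta^1$.

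\step{Step 1: discretization.} Write $g=(g^1,g^2)$ and $g_n=(g_n^1,g_n^2)$. Cover $\Sp$ by finitely many open sets $U_i'\Subset U_i$ such that $f=F_i\circ g$ on $U_i$. Here $F_i$ is smooth, is constant if $U_i$ meets $P'$, and depends only on its first variable if $U_i$ meets $\Sigma$. If $z\in U_i\cap U_k\setminus P$, then $F_i=F_k$ near $g(z)$. Indeed, $g$ is an open map off $\Sigma$, and $g^1$ is an open map off $P$. So, for large $n$, the formula $f_n(x)=F_i(g_n(x))$ for $x\in U_i'$ is consistent, and $f_n\to f$ uniformly. In the same way, we define $\tilde f_n$ on faces from $\tilde f$ and $(\theta_n^1,\theta_n^2)$. By Taylor's formula,
\[
 df_n(e)=\sum_j(\alpha_j(z_e)+o(1))\,dg_n^j(e),\qquad
 d\tilde f_n(\hat e)=\sum_j(\tilde\alpha_j(z_e)+o(1))\,d\theta_n^j(\hat e),
\]
where $\alpha_j,\tilde\alpha_j$ are smooth, $\nabla f=\sum_j\alpha_j\nabla g^j$ and $\nabla\tilde f=\sum_j\tilde\alpha_j\nabla\theta^j$. All these terms vanish in a fixed neighborhood of $P$.

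\step{Step 2: an energy estimate.} Put $\xi_n(e)=df_n(e)-\lambda_n\,d\tilde f_n(\hat e)/c_e$. Let $J$ be the counterclockwise rotation by a right angle, so that $\nabla\theta^j=J\nabla g^j$, and $\nabla\tilde p=J\nabla p$ on $V$. By \eqref{eq:cr} and Lemma~\ref{lem:two},
\[
 \lambda_n^{-1}\sum_{e\cap V\ne\emptyset}c_e\,\xi_n(e)^2\longrightarrow\int_V\Bigl|\sum_j(\alpha_j-\tilde\alpha_j)\nabla g^j\Bigr|^2=\int_V|J\nabla f-\nabla\tilde f|^2\le4\delta^2 .
\]
Let $p_n$ be harmonic at the vertices in $V$ and equal to $f_n$ elsewhere, and put $\psi_n=f_n-p_n$. By the first identity in \eqref{eq:stokes},
\[
 \EE_n(\psi_n)=\EE_n(f_n,\psi_n)=\sum_ec_e\,\xi_n(e)\,d\psi_n(e).
\]
The Cauchy--Schwarz inequality now gives $\limsup\EE_n(\psi_n)/\lambda_n\le4\delta^2$. Letting $\delta$ tend to zero slowly with $n$, we may assume that $f_n\to p$ uniformly and that $\EE_n(\psi_n)=o(\lambda_n)$.

\step{Step 3: uniform convergence.} Suppose that $p_n(x_n)\ge p(x_n)+3\eps$ along a subsequence, with $x_n\in V$; the opposite inequality is treated in the same way. There is a path from $x_n$ to the complement of $V$ on which $p_n\ge p_n(x_n)$. By the continuity of $p$, we have $|\psi_n|\ge\eps$ on this path as long as it stays within some fixed distance of $x_n$. Since $\psi_n$ vanishes outside $V$, the path does travel this distance. It therefore has a subpath $\gamma_n$ on which $|\psi_n|\ge\eps$, and whose diameter and distance from $P$ are bounded below.

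Along a further subsequence, $\gamma_n$ converges to a continuum with more than one point. This continuum is not contained in meridians of both families, so $\theta^j$ is non-constant on it for some $j$. In the $j$th tiling, the union of the segments $H_x$, $x\in\gamma_n$, then projects onto an arc of horizontal positions whose length is bounded below, and these segments lie at bounded heights. Almost every vertical line over this arc contains a point at which $|\psi_n^{\rm v}|\ge\eps$. One of $a^j,b^j$ lies outside $\overline V$, so within a bounded distance the line also contains a point at which $\psi_n^{\rm v}=0$. Hence $\int|\partial_y\psi_n^{\rm v}|^2$ is bounded below. This contradicts \eqref{eq:interp} and Step 2. So $p_n$ converges to $p$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (a), (b) and (c) are equivalent by Theorem~\ref{thm:local}. By Proposition~\ref{prop:direct}, (b) implies (d). To deduce (e) from (d), choose vertices which converge to any four points not on a circle. Finally, (e) implies (b) by Propositions~\ref{prop:converse} and~\ref{prop:A}.
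\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume that the circle is $\R\cup\{\infty\}$ and that $(a^1,b^1)=(0,\infty)$. Start from the square lattice with vertices $\exp(\pi(k+i(l+\frac12))/n)$, where $|k|\le n^2$ and $l\in\Z/2n\Z$. Its edges are radial segments and circular arcs of unit conductance. Join the two extreme rings radially to vertices at $0$ and $\infty$. For each of $a^2,b^2$ which is not $0$ or $\infty$, take a nearest edge which crosses the real axis, and subdivide it at the crossing point into two edges of conductance $2$. The new vertex serves as the corresponding pole. These networks satisfy the weak invariance principle by Donsker's theorem. So both sequences of Smith embeddings converge.

The networks and the poles are invariant under $z\mapsto\bar z$. Hence the remaining edges which cross the real axis are not live, for either pair of poles. Changing their conductances to $\eps_n$ therefore changes neither tiling. Choose $\eps_n$ so small that the walk, from any vertex, uses one of these edges before visiting a pole with probability at most $1/n$. Brownian motion crosses the real axis with positive probability while staying away from the poles. So the uniform invariance principle fails for the modified networks, and by Theorem~\ref{thm:main} so does the weak one.
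\end{proof}

\section{Application to tree-weighted planar maps}\label{sec:tree}
We use the notation of Section~\ref{sec:intro-tree}. We also use the standard facts that, almost surely, $\mu^\partial$ has full support on $\partial\D$ and $\mu(\{0\}\cup\partial\D)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By (W1) and the full support of $\mu^\partial$, the largest gap between consecutive boundary vertices tends to zero in probability. Every subsequence thus has a further subsequence along which this convergence and the convergence in (W2) hold almost surely. We fix such a subsequence and a realization. Since $\phi_n(v_n)$ is the mean exit position of the walk from $v_n$, it is a Riemann sum for $\int_0^1e^{2\pi it}\,dt$. So $\phi_n(v_n)\to0$.

\step{Step 1: a proper embedding.} The map $\phi_n$ need not be injective, so we perturb it. Delete the loops and the discarded parallel edges from $\MM_n$, keeping the boundary cycle. Complete the resulting simple map to a simple triangulation of the disk by adding vertices and edges of conductance $\eps$ inside its faces. Move the boundary vertices by at most $\eps$ to distinct points of the unit circle, preserving their order. For a simple triangulation with positive conductances and with its boundary placed in this way, the harmonic extension is a straight-line embedding \cite{Tut63,Flo03}. As $\eps\to0$, the positions of the original vertices converge to $\phi_n$. We fix $\eps$ so that they are within $1/n$ of $\phi_n$, and remove the added vertices and edges.

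Choose $\rho\in(1-1/n,1)$ such that $\D(0,\rho)$ contains all interior vertices. Delete the edges between boundary vertices, and replace the part of each remaining edge outside $\D(0,\rho)$ by a radial ray. This gives a network $\GG^n$ which represents the map in the theorem, with the wired boundary at $\infty$. By (W2), it satisfies the weak invariance principle in $\D$. So Theorem~\ref{thm:local} applies, with some conductivity $\sigma_n$.

\step{Step 2: the height coordinate.} Let $o_n$ be a vertex with $\phi_n(o_n)$ nearest to $1/2$, and put $k_n=1-\fh_n(o_n)$. Then $k_n>0$ for large $n$, because $\GG^n[\overline{\D(0,3/4)}]$ joins $o_n$ to $v_n$. The functions $g_n=(1-\fh_n)/k_n\ge0$ form a harmonic sequence on $\D\setminus\{0\}$.

Let $x$ be a vertex with $|x|>2r$ and $g_n(x)>0$. It is joined to $v_n$ by a path on which $g_n\ge g_n(x)$. With probability at least $c_r>0$, the walk from $o_n$ encircles $\{r<|z|<2r\}$, and so hits this path, before it reaches a pole. Hence $g_n(x)\le1/c_r$, and $g_n$ is bounded outside each neighborhood of $0$. By (W2), the walk from a vertex with $|x|>1-\delta$ visits $\D(0,3/4)$ before the boundary with probability at most $C\delta+o(1)$. So $g_n(x)\le C'\delta+o(1)$ for such $x$.

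By Proposition~\ref{prop:A}, every subsequential limit of $g_n$ is a non-negative harmonic function on $\D\setminus\{0\}$. It vanishes on $\partial\D$ and equals $1$ at $1/2$. By B\^ocher's theorem it is $-\log|z|/\log2$. With $\lambda_n=\eta_n\log2/(2\pi k_n)$, we conclude that
\[
 2\pi\lambda_n(\fh_n-1)/\eta_n\longrightarrow\log|z|\qquad\text{locally uniformly on }\D\setminus\{0\}.
\]

\step{Step 3: the width coordinate.} By Theorem~\ref{thm:local}(ii), $2\pi\lambda_n\fw_n/(\eta_n\sigma_n)$ converges locally to $\arg z$, up to additive constants. Comparing the increments around the origin gives $\lambda_n/\sigma_n\to1$. So $2\pi\fw_n/\eta_n$ also converges to $\arg z$, up to additive constants. The position $s_n(x)$ lies between values of $\fw_n$ on faces incident to $x$. Choosing $\vartheta_n$ so that $\Psi_n(o_n)>0$, we get $\Psi_n-\phi_n\to0$ locally uniformly on $\D\setminus\{0\}$.

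The definitions of $\lambda_n$ and $\vartheta_n$ do not depend on the subsequence. So this convergence holds in probability along the full sequence. Since $|\Psi_n|\le1$ and $\mu(\{0\}\cup\partial\D)=0$, the convergence of the measures follows from (W1).
\end{proof}

\small
\begin{thebibliography}{BCLR25}

\bibitem[ABL16]{ABL16}
L.~Addario-Berry and N.~Leavitt. Random infinite squarings of rectangles. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016), 596--611.

\bibitem[BCLR25]{BCLR25}
M.~Basok, D.~Chelkak, B.~Laslier and M.~Russkikh. Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation. arXiv:2511.06587.

\bibitem[BG24]{BG24}
A.~Bou-Rabee and E.~Gwynne. Random walk on sphere packings and Delaunay triangulations in arbitrary dimension. arXiv:2405.11673.

\bibitem[BGS25]{BGS25}
F.~Bertacco, E.~Gwynne and S.~Sheffield. Scaling limits of planar maps under the Smith embedding. \emph{Ann. Probab.} \textbf{53} (2025). arXiv:2306.02988; we follow the numbering of the arXiv version.

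\bibitem[BP24]{BP24}
I.~Binder and D.~Pechersky. Orthodiagonal maps, tilings of rectangles, and their convergence to conformal maps. arXiv:2407.20851.

\bibitem[BS96]{BS96}
I.~Benjamini and O.~Schramm. Random walks and harmonic functions on infinite planar graphs using square tilings. \emph{Ann. Probab.} \textbf{24} (1996), 1219--1238.

\bibitem[BSST40]{BSST40}
R.~L. Brooks, C.~A.~B. Smith, A.~H. Stone and W.~T. Tutte. The dissection of rectangles into squares. \emph{Duke Math. J.} \textbf{7} (1940), 312--340.

\bibitem[DS11]{DS11}
B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} \textbf{185} (2011), 333--393.

\bibitem[Duf62]{Duf62}
R.~J. Duffin. The extremal length of a network. \emph{J. Math. Anal. Appl.} \textbf{5} (1962), 200--215.

\bibitem[Dyk71]{Dyk71}
A.~M. Dykhne. Conductivity of a two-dimensional two-phase system. \emph{Sov. Phys. JETP} \textbf{32} (1971), 63--65.

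\bibitem[Flo03]{Flo03}
M.~S. Floater. One-to-one piecewise linear mappings over triangulations. \emph{Math. Comp.} \textbf{72} (2003), 685--696.

\bibitem[GP19]{GP19}
A.~Georgakopoulos and C.~Panagiotis. Convergence of square tilings to the Riemann map. arXiv:1910.06886.

\bibitem[Hol26]{Hol26}
N.~Holden. The Tutte embedding of tree-weighted planar maps converges to Liouville quantum gravity. arXiv:2610.10501.

\bibitem[HY26]{HY26}
N.~Holden and P.~Yu. The circle packing and Riemann uniformization embedding of tree-weighted planar maps converge to Liouville quantum gravity. arXiv:2610.10505.

\bibitem[Kel64]{Kel64}
J.~B. Keller. A theorem on the conductivity of a composite medium. \emph{J. Math. Phys.} \textbf{5} (1964), 548--549.

\bibitem[OAI26]{OAI26}
OpenAI. Spectral convergence for critical FK--Ising planar maps. Preprint, October 2026, \url{github.com/openai/math}.

\bibitem[PS47]{PS47}
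W.~Prager and J.~L. Synge. Approximations in elasticity based on the concept of function space. \emph{Quart. Appl. Math.} \textbf{5} (1947), 241--269.

\bibitem[Tut63]{Tut63}
W.~T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.} \textbf{13} (1963), 743--767.

\bibitem[YY11]{YY11}
A.~Yadin and A.~Yehudayoff. Loop-erased random walk and Poisson kernel on planar graphs. \emph{Ann. Probab.} \textbf{39} (2011), 1243--1285.

\end{thebibliography}
\end{document}
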